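# Optimal-order convergence of positive, entropy-dissipative high-order schemes for advection-diffusion with vacuum and rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary-order schemes for anisotropic, potential-driven advection-diffusion in which the density is represented through the exponential of a piecewise polynomial of degree $p$. We introduce a hybrid scheme of this type on polytopal meshes, which contains the conforming log-density finite element method as a special case. It admits solutions without any regularisation, and preserves mass, pointwise positivity, entropy decay and the thermal equilibrium. Under Gaussian bounds on the kernel of the equation, we prove that every discrete solution converges in $L^1$ at the rate $(h/\sqrt t)^{p+1}+\Delta t/t$, up to logarithmic factors. This holds for every non-negative datum of finite entropy, with no lower bound on the density and no relation between $h$ and $\Delta t$. A corresponding estimate holds for large times. The nonlinear schemes thus retain the nonsmooth-data accuracy of linear Galerkin methods.

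## 1. Motivations and context

Let $\Omega$ be a bounded convex domain of $\mathbb R^d$, $d\in\{2,3\}$, or a flat torus. We consider
$$
\partial_tu-\operatorname{div}\big(\Lambda(\nabla u+u\nabla\phi)\big)=0,\qquad \Lambda(\nabla u+u\nabla\phi)\cdot n=0\ \text{ on }\partial\Omega,\qquad u(0)=u^0. \tag{1}
$$
The data are as follows:

- (i) $\Lambda$ is smooth on $\overline\Omega$ and uniformly elliptic, but not necessarily symmetric;
- (ii) $\phi$ is smooth on $\overline\Omega$, and normalised so that the thermal equilibrium $\omega=\mathrm e^{-\phi}$ has unit mass;
- (iii) $u^0\ge0$ has unit mass and finite entropy $\mathbb E^0=\int_\Omega u^0\log(u^0/\omega)\,\mathrm dx$.

Solutions conserve mass, are positive for $t>0$, and dissipate entropy.

Nonlinear finite volume schemes reproducing these properties on general meshes were devised in [6, 8]. At higher order, a natural approach is to discretise the logarithm of the density. This was done with conforming elements in [11, 21], with discontinuous Galerkin methods in [4, 12], and with the Hybrid High-Order (HHO) method by Lemaire and Moatti [19]. For cell unknowns of degree $p$, the latter authors observe an error of order $h^{p+1}+\Delta t$, on a test case whose datum vanishes on part of the boundary. They leave the convergence analysis open.

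The available theory does not explain such observations. The convergence results of [4, 12] rely on compactness and give no rate. The error estimates for entropy-dissipative schemes that we know of, such as [7, 20], require a smooth solution bounded away from zero. In that regime positivity is hardly at risk, whereas these schemes are designed for vacuum and steep fronts. Nodally bound-preserving methods [1, 23] come with error estimates, but are not built on the entropy structure.

It is not obvious that high order should survive rough data. It does for linear Galerkin methods [24]. For semilinear equations with bounded nonsmooth data, however, the order is in general limited to two, whatever the degree [15]. Here the scheme is strongly nonlinear, $\log u^0$ may equal $-\infty$ on an open set, and discrete solutions are not known to be unique.

We show that there is no such barrier. Theorem 2 gives the rates of the linear theory, up to logarithms, for all data satisfying (iii) and all discrete solutions. To our knowledge, it is the first optimal-order estimate for an entropy-dissipative high-order scheme in the presence of vacuum. It applies to a new hybrid scheme and to the conforming log-density method. It does not apply to the HHO scheme of [19] itself, because we need an exact adjoint consistency property.

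The key point is a regularity result (Proposition 1): after an initial layer of duration about $h^2+\Delta t$, every discrete solution is close, to optimal order, to some smooth positive solution of the time-discrete equation. Its proof combines the relative entropy method [9], parabolic duality [24] carried out in the Hellinger distance, a pseudo-Poincaré inequality [22], and an iteration in the spirit of Campanato.

Section 2 describes the scheme. Section 3 states the main results and proves existence. Section 4 contains the error analysis.

## 2. Discrete setting and scheme

### 2.1 The continuous problem

We use the Slotboom variable $\rho=u/\omega$. **From now on, all volume and surface integrals carry the weight $\omega$**, as do the inner product $(\cdot,\cdot)$ and the norms $\|\cdot\|_q$ of $L^q(\Omega)$. In particular, $\int_\Omega1=1$. Problem (1) reads
$$\partial_t\rho=\mathcal A\rho:=\omega^{-1}\operatorname{div}(\omega\Lambda\nabla\rho),\qquad\Lambda\nabla\rho\cdot n=0,\qquad \rho(0)=\rho^0=u^0/\omega .$$
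The adjoint $\mathcal A^*$ is obtained by transposing $\Lambda$. The semigroup $P_t=\mathrm e^{t\mathcal A}$ and its adjoint preserve positivity, constants and integrals. Let $k_t(x,y)$ be the kernel of $P_t$.

**Assumption (G).** The kernel is smooth up to the boundary and, for $0<t\le1$ and $j\geq 0$,
$$
k_t\ge C_0^{-1}t^{-d/2}\mathrm e^{-C_0|x-y|^2/t},\qquad |\nabla_x^jk_t|+|\nabla_y^jk_t|\le C_jt^{-(d+j)/2}\mathrm e^{-|x-y|^2/(C_jt)} .
$$

This assumption concerns the equation only. It holds for all data (i)–(ii) on a torus or a smooth domain, by Aronson's bounds [2] (flatten and reflect near the boundary) and local Schauder estimates [18]. It also holds on a box when $\Lambda=\operatorname{diag}(\lambda_i(x_i))$ and $\phi=\sum_i\phi_i(x_i)$, since the kernel is then a product of one-dimensional kernels. The positivity and convergence tests of [19] are of this last type.

### 2.2 Meshes

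Let $\mathcal M$ be a partition of $\Omega$ into connected cells $K$ of diameter $h_K$, and let $\mathcal E$ be the set of faces. We set $h=\max h_K$ and $h_\flat=\min h_K$.

As in [10, Definition 1.9], cells and faces are unions of elements and faces of a matching, shape-regular simplicial submesh, with $h_T\ge\theta h_K$ for $T\subset K$. If $\partial\Omega$ is curved, we allow the submesh to be a uniformly bi-Lipschitz image of such a mesh (cf. [3]). In all cases, each element $T$ is star-shaped with respect to a ball of radius $\theta h_T$.

We fix a degree $p\ge1$ and a time step $\tau=\Delta t$, and let $t^n=n\tau$. The constants $c,C$, and those hidden in $\lesssim$ and $\simeq$, depend only on $\Omega,\Lambda,\phi,p$, the mesh regularity, and the penalty parameter $\gamma$ below.

### 2.3 Discrete space

A hybrid function $v=\big((v_K)_{K\in\mathcal M},(v_\sigma)_{\sigma\in\mathcal E}\big)$ has jumps $[v]=v_K-v_\sigma$ on $\partial K$. Volume integrals and gradients refer to its cell components, and nonlinear functions act componentwise. A smooth function is identified with its restrictions, and has no jumps.

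Let $V$ be the space of hybrid functions whose components are restrictions of polynomials of degree at most $p$. We define $Iz\in V$ by taking the $L^2$-projection of $z$ on each cell and, on each face, the trace of this projection from one adjacent cell. Set
$$|v|_K=\|\nabla v_K\|_{L^\infty(K)}+h_K^{-1}\|[v]\|_{L^\infty(\partial K)} .$$
Let $\hat K$ be the convex hull of $K$ and its neighbours. Taylor's formula and inverse inequalities give
$$
\|z-Iz\|_{L^\infty(K)}+h_K|z-Iz|_K\lesssim h_K^j\|\nabla^jz\|_{L^\infty(\hat K)},\qquad1\le j\le p+1. \tag{2}
$$

### 2.4 The scheme

We start from the consistency terms of the hybridised interior penalty method (see e.g. [25]):
$$
\mathcal B(g,v)=\sum_K\Big(\int_K\Lambda\nabla g_K\cdot\nabla v_K-\int_{\partial K}(\Lambda\nabla g_K\cdot n)[v]-\int_{\partial K}(\Lambda^{\mathsf T}\nabla v_K\cdot n)[g]\Big).
$$
Let $z$ be smooth and satisfy the boundary condition of $\mathcal A$, respectively of $\mathcal A^*$. Integration by parts shows that, for any piecewise smooth hybrid function $v$,
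$$
\mathcal B(z,v)=-(\mathcal Az,v),\qquad\text{respectively}\qquad\mathcal B(v,z)=-(v,\mathcal A^*z). \tag{3}
$$
For $w\in V$, we define
$$
\mathcal T(w;v)=\mathcal B(\mathrm e^w,v)+\gamma\sum_K\int_{\partial K}\eta\,[\mathrm e^w][v],\qquad\eta=\big(h_K^{-2}+|\nabla w_K|^2\big)^{1/2}.
$$
The scheme reads: for $n\ge1$, find $w^n\in V$ such that, with $\rho^n=\mathrm e^{w^n}$,
$$
(\rho^n-\rho^{n-1},v)+\tau\,\mathcal T(w^n;v)=0\qquad\forall v\in V. \tag{4}
$$
The discrete density is $u_h^n=\omega\rho^n>0$. As in [19], the datum $\rho^0$ is used directly, and the cell unknowns can be condensed in each Newton step. Integrals are assumed to be computed exactly.

**Remark 1 (Face terms).** Compared with [4], we use the jump $[\mathrm e^w]$ in place of a weighted jump of $w$. This makes (3) applicable to the discrete density. We also use a penalty that grows only linearly with $|\nabla w_K|$.

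**Remark 2 (Conforming elements).** On a matching mesh of straight simplices, $V$ may be replaced by its subspace of continuous functions, and $I$ by the Lagrange interpolator. All statements and proofs below are unchanged. The face terms vanish, and (4) is the log-density method of [21] applied to (1), provided $\phi$ belongs to the discrete space.

## 3. Main features of the scheme

Let $\mathbb E^n=\int_\Omega\rho^n\log\rho^n$ and
$$\mathbb D_0(w)=\sum_K\Big(\int_K\mathrm e^{w}|\nabla w|^2+\int_{\partial K}\eta[\mathrm e^w][w]\Big).$$
We assume throughout that $\gamma\ge\gamma_0$. The threshold $\gamma_0$ is given by Lemma 2, and depends only on $\Omega,\Lambda,\phi,p$ and the mesh regularity.

**Theorem 1 (Existence and structure preservation).** *For every $\tau>0$, scheme (4) has a solution. Every solution satisfies*
$$
\int_\Omega\rho^n=1,\qquad\mathbb E^n+c\,\tau\,\mathbb D_0(w^n)\le\mathbb E^{n-1}\qquad(n\ge1). \tag{5}
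$$
*The thermal equilibrium $w=0$ is a steady solution.*

**Theorem 2 (Error estimates for rough data and vacuum).** *Assume (G), and let $L=1+\mathbb E^0+|\log h_\flat|$. There exist $C$ and $\beta=\beta(p)$ such that every solution of (4) satisfies, for all $n\ge1$ and with $t=\min(t^n,1)$,*
$$
\|u_h^n-u(t^n)\|_{L^1(\mathrm dx)}\le CL^\beta\left(\Big(\frac h{\sqrt t}\Big)^{p+1}+\frac\tau t\right). \tag{6}
$$
*If $t^n\le1$, the fluxes $J=\Lambda(\nabla u+u\nabla\phi)$ and $J_h^m=\omega\Lambda\nabla\rho^m$ (defined cellwise) satisfy*
$$
\Big(\sum_{n/2\le m\le n}\tau\|J_h^m-J(t^m)\|_{L^1(\mathrm dx)}^2\Big)^{1/2}\le CL^\beta\left(\Big(\frac h{\sqrt t}\Big)^{p}+\Big(\frac\tau t\Big)^{\min(1,p/2)}\right). \tag{7}
$$

The datum enters these bounds only through its entropy.

### 3.1 Local estimates

The following inequality dictates the choice of $\eta$. Its constant does not depend on the size of the polynomial.

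**Lemma 1 (Trace inequality with exponential weight).** *For every polynomial $q$ of degree at most $p$,*
$$\int_{\partial K}\mathrm e^q\min\big(h_K|\nabla q|^2,|\nabla q|\big)\lesssim\int_K\mathrm e^q|\nabla q|^2 .$$

*Proof.* Let $T\subset K$ be an element of the submesh, star-shaped with respect to a ball centred at $x_T$. For $x\in\partial T$, set $x_s=x+s(x_T-x)$ and $g(s)=h_K|\nabla q(x_s)|$. Let $s_0\in(0,\frac12]$ be maximal such that $\int_0^{s_0}g\le1$. Then $|q(x_s)-q(x)|\le1$ on $[0,s_0]$.

The one-dimensional inverse inequality gives $g(0)\lesssim s_0^{-1}\int_0^{s_0}g$. If $s_0=\frac12$, it follows that $g(0)^2\lesssim\int_0^{s_0}g^2$. Otherwise $\int_0^{s_0}g=1$, and $g(0)\lesssim s_0^{-1}\le\int_0^{s_0}g^2$. In both cases,
$$\mathrm e^{q(x)}\min\big(g(0)^2,g(0)\big)\lesssim\int_0^{1/2}\mathrm e^{q(x_s)}g(s)^2\,\mathrm ds .$$
The map $(x,s)\mapsto x_s$ is injective from $\partial T\times[0,\frac12]$ into $\overline T$, with Jacobian $\simeq h_K$. Integrating over $\partial T$ and summing over $T$ concludes the proof. ∎

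We now compare $\rho=\mathrm e^w$, $w\in V$, with a smooth function $\tilde\rho=\mathrm e^W$. We assume that, for some $\ell\in[h,\infty]$,
$$|\nabla^j\tilde\rho|\le\ell^{-j}\tilde\rho\qquad(1\le j\le p+1),$$
so that $|\nabla^jW|\lesssim\ell^{-j}$. Fix $\alpha\in[h^p\ell^{-p-1},\ell^{-1}]$, and set
$$
\xi=w-W,\qquad f=\rho/\tilde\rho,\qquad e=\rho-\tilde\rho,\qquad m_K=\int_K\rho,
$$
$$
\mathbb D_K=\int_K\rho|\nabla\xi|^2+\int_{\partial K}\eta[\rho][w],\qquad\mathbb D=\sum_K\mathbb D_K,\qquad\mathcal G(v)=\mathcal T(w;v)-\mathcal B(\tilde\rho,v).
$$
For $\tilde\rho=1$, we may take $\ell=\infty$ and $\alpha=0$, and then $\mathbb D=\mathbb D_0(w)$.

**Lemma 2 (Relative coercivity and boundedness).** *There is $\gamma_0$ such that, for $\gamma\ge\gamma_0$,*
$$
\mathcal T(w;\xi)-\mathcal B(\tilde\rho,f)\ge c\,\mathbb D-C\alpha^2\int_\Omega\rho. \tag{8}
$$
*Moreover, for every piecewise smooth hybrid function $v$,*
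$$
|\mathcal G(v)|\lesssim\sum_K|v|_KY_K,\qquad Y_K=\sqrt{m_K\mathbb D_K}+h\,\mathbb D_K+\alpha m_K+\ell^{-1}\int_K|e|. \tag{9}
$$

*Proof.* On $\partial K$, we write $\rho$ for the trace of $\rho_K$.

*Step 1: traces.* Let $q=w_K-(IW)_K$. By (2), we have $|\nabla q-\nabla\xi|\lesssim\alpha$ and $\eta\simeq h_K^{-1}+|\nabla q|$. Also, $\rho\,\mathrm e^{-q}$ is comparable to a constant on $K$. Lemma 1 thus gives
$$\int_{\partial K}\rho|\nabla q|^2/\eta\lesssim\mathbb D_K+\alpha^2m_K .$$
The usual $W^{1,1}$ trace inequality gives
$$
\int_{\partial K}\rho\lesssim h_K^{-1}m_K+\sqrt{m_K\mathbb D_K}. \tag{10}
$$
Since $\eta\lesssim h_K^{-1}+|\nabla q|^2/\eta$ and $\alpha\le h_K^{-1}$, we obtain
$$
\int_{\partial K}\frac{\rho|\nabla\xi|^2}\eta\lesssim\mathbb D_K+\alpha^2m_K,\qquad\int_{\partial K}\eta\rho\lesssim h_K^{-2}m_K+\mathbb D_K. \tag{11}
$$

*Step 2: jumps.* Let $\pi=[\rho][w]\ge0$, and note that $[\rho]=\rho(1-\mathrm e^{-[w]})$. Distinguishing $|[w]|\le1$ from $|[w]|>1$, and using $(1+a)\mathrm e^{-a}\le1$, we find
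$$
|[\rho]|+\rho|[w]|\lesssim\sqrt{\rho\pi}+\pi,\qquad0\le\rho[w]-[\rho]\le\pi. \tag{12}
$$

*Step 3: proof of (8).* Since $[\xi]=[w]$ and $\tilde\rho[f]=[\rho]$, the contribution of $K$ to the left-hand side is
$$
\int_K\rho\Lambda\nabla\xi\cdot\nabla\xi+\gamma\int_{\partial K}\eta\pi-\int_{\partial K}\Big(\rho[w]\Lambda\nabla\xi+[\rho]\Lambda^{\mathsf T}\nabla\xi+(\rho[w]-[\rho])\Lambda\nabla W\Big)\cdot n .
$$
We have $|\nabla\xi|+|\nabla W|\lesssim\eta$. By (12), the last integrand is therefore bounded by $\kappa\rho|\nabla\xi|^2/\eta+C_\kappa\eta\pi$, for any $\kappa>0$. We use (11), choose $\kappa$ small, and then $\gamma_0$ large.

*Step 4: proof of (9).* As $[e]=[\rho]$, the contribution of $K$ to $\mathcal G(v)$ is at most a constant times
$$|v|_K\Big(\int_K|\nabla e|+h_K\int_{\partial K}|\nabla e_K|+h_K\int_{\partial K}\eta|[\rho]|\Big).$$
From $\nabla e=\rho\nabla\xi+e\nabla W$, we get
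$$
\int_K|\nabla e|\lesssim\sqrt{m_K\mathbb D_K}+\ell^{-1}\int_K|e|. \tag{13}
$$
By (11), (12) and the Cauchy–Schwarz inequality, $h_K\int_{\partial K}(\rho|\nabla\xi|+\eta|[\rho]|)\lesssim Y_K$. Finally, $h_K\int_{\partial K}|e_K||\nabla W|\lesssim Y_K$ by the trace inequality and (13). ∎

### 3.2 Proof of Theorem 1

Testing (4) with $1$ gives mass conservation. Testing with $w^n$, and using convexity and (8) with $\tilde\rho=1$, gives (5). The last claim is immediate.

For existence, we use Brouwer's theorem in the following form: a continuous vector field $F$ with $F(w)\cdot w>0$ on a large sphere has a zero. It thus suffices to bound the set of $w\in V$ such that
$$(\mathrm e^w-\rho^{n-1},w)+\tau\mathcal T(w;w)\le0 .$$
In the rest of this proof, constants may depend on the mesh, $\tau$ and $\mathbb E^0$.

Let $M=\int_\Omega\mathrm e^w$. Jensen's inequality gives $(\mathrm e^w,w)\ge M\log M$ and $(\rho^{n-1},w)\le\mathbb E^{n-1}+\log M$. Hence
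$$(M-1)\log M+c\tau\mathbb D_0(w)\le\mathbb E^{n-1}.$$
So $c\le M\le C$ and $\mathbb D_0(w)\le C$. In particular, $m_K\ge c$ for some cell $K$.

On such a cell, $\mathrm e^{w_K/2}$ is bounded in $H^1(K)\subset L^4(K)$, and bounded below in $L^2(K)$. Therefore $|w_K|\le C$ on a subset of measure at least $c$. By the Remez inequality [5], $w_K$ is bounded on $K$.

For bounded $a$, we have $(\mathrm e^a-\mathrm e^b)(a-b)\ge c|a-b|-C$. The face terms of $\mathbb D_0$ thus bound $w_\sigma$ for each face $\sigma$ of $K$. They then bound the trace on $\sigma$ of $w_{K'}$, where $K'$ is the neighbouring cell. By (10), $m_{K'}\ge c$. Since $\Omega$ is connected, the bound propagates to the whole mesh. ∎

## 4. Error analysis

Adding a constant to $L$, we may assume that $L$ is as large as needed. We write $a\preceq b$ for $a\le CL^\beta b$, with $\beta$ depending only on $p$, and set
$$\bar h=\max(h,\sqrt\tau)\ge\mathrm e^{-L},\qquad\delta=\mathrm e^{-L^2},\qquad R=(1-\tau\mathcal A)^{-1}.$$
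The Hellinger distance is $\mathsf d(f,g)=\|\sqrt f-\sqrt g\|_2$. It does not increase under $P_s$ or $R$, by the Cauchy–Schwarz inequality. For the relative entropy $\mathbb H(f|g)=\int_\Omega(f\log(f/g)-f+g)$, we have
$$\mathsf d(f,g)^2\le\mathbb H(f|g),\qquad\mathsf d(f,g)^2\le\int_\Omega\frac{(f-g)^2}{f+g}\le2\,\mathsf d(f,g)^2 .$$

### 4.1 Smoothing estimates

The next lemma replaces a positive lower bound on the solution. It is in the spirit of Hamilton's gradient estimate [14].

**Lemma 3 (Pointwise smoothing).** *Let $S=R^iP_s$ or its adjoint, with $t=i\tau+s\in[L^3\bar h^2,2]$. If $\|f\|_1\le1$, then*
$$|\nabla^jSf|\le(L^4/\sqrt t)^j\,(S|f|+\delta),\qquad1\le j\le p+3 .$$

*Proof.* By linearity, we may assume $f\ge0$. Let $N=L^3$. We first show that, for $0<t\le1$,
$$
|\nabla^jP_tf|\lesssim(N/\sqrt t)^j\big(P_tf+\mathrm e^{-N}t^{-d/2}\big). \tag{14}
$$
By (G), there is $\lambda\ge2$ such that $|\nabla^jP_ag|\lesssim a^{-j/2}P_{\lambda a}|g|$ whenever $\lambda a\le1$. For $t/2\le t'<t$, take $a=(t-t')/(\lambda-1)$ and $g=P_{t'-a}f$. This gives
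$$|\nabla^jP_{t'}f|\lesssim(t-t')^{-j/2}P_tf .$$

Fix $x$, and let $F(z)$ be a derivative of order $j$ of $P_zf$ at $x$. The semigroup is analytic in $L^2$. By (G), $F$ is therefore holomorphic in a disc $|z-t|\le ct$, with $c\le\frac12$, and bounded there by $B=Ct^{-(d+j)/2}$. On the slit $[t-ct,\,t-ct/N^2]$, it is bounded by
$$B'=C(N/\sqrt t)^jP_tf(x)+\mathrm e^{-N}B .$$
Seen from the centre of the slit disc, the circle has harmonic measure $\frac4\pi\arctan\frac1N\le\frac2N$. The two-constants theorem [17] gives $|F(t)|\le B'\max(1,B/B')^{2/N}\le\mathrm e^2B'$, which is (14). For $t>1$, (G) directly gives $|\nabla^jP_tf|\lesssim\|f\|_1\lesssim P_tf$.

Now $R^iP_s$ is the mean of $P_{s+\mathsf t}$, where $\mathsf t$ has the Gamma distribution with shape $i$ and scale $\tau$. On the event $s+\mathsf t\ge t/2$, we average the preceding bounds.

The complementary event is empty unless $i\tau>s$. In that case $i\ge L^3/2$, and the event has probability at most $\mathrm e^{-ci}$. Moreover, the mean of $\mathsf t^{-(d+j)}$ is $\lesssim t^{-(d+j)}$. By (G) and the Cauchy–Schwarz inequality, this event contributes at most $Ct^{-(d+j)/2}\mathrm e^{-cL^3}$.

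Since $t^{-d/2}\le\mathrm e^{dL}$, the result follows for large $L$. The adjoint is treated identically. ∎

The same representation gives, for $m$ larger than a fixed constant, $t^m\le1$ and $j\in\{0,1\}$,
$$
\|\nabla R^m\|_{L^1\to L^1}\lesssim(t^m)^{-1/2},\qquad\|\nabla^j(R^m-P_{t^m})\|_{L^1\to L^1}\lesssim(t^m)^{-j/2}/m. \tag{15}
$$
Indeed, (G) yields $\|\nabla^j\partial_s^iP_s\|_{L^1\to L^1}\lesssim\min(s,1)^{-i-j/2}$. For the second bound, expand $P_{\mathsf t}$ to first order about the mean $t^m$ of $\mathsf t$. The variance of $\mathsf t$ is $(t^m)^2/m$, and the event $\mathsf t<t^m/2$ is handled as above.

### 4.2 Two error relations

**Definition 1 (Reference solution).** Let $L\bar h\le\ell\le1$. A *reference solution at scale $\ell$* on a range of indices $[a,n]$ is a sequence of smooth functions $\tilde\rho^m$ satisfying the boundary condition of $\mathcal A$, such that $\tilde\rho^m=R\tilde\rho^{m-1}$ for $a<m\le n$, and
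$$\tilde\rho^m\ge\delta,\qquad\int_\Omega\tilde\rho^m\le2,\qquad|\nabla^j\tilde\rho^m|\le\ell^{-j}\tilde\rho^m\quad(1\le j\le p+3).$$

The constant $1$ is a reference solution at every scale. We use the notation of Section 3.1 for the pair $(\rho^m,\tilde\rho^m)$, with
$$\epsilon=\bar h/\ell,\qquad\alpha=\epsilon^p/\ell,\qquad\mathbb H^m=\mathbb H(\rho^m|\tilde\rho^m).$$
Then $\|e^m\|_1\lesssim\sqrt{\mathbb H^m}$, so that
$$
\sum_KY_K\lesssim\sqrt{\mathbb D}+h\,\mathbb D+\alpha+\ell^{-1}\sqrt{\mathbb H}. \tag{16}
$$
Since $W^{m-1}-W^m=\log(1-\tau\mathcal A\tilde\rho^m/\tilde\rho^m)$, we also have
$$
|\nabla^j(W^m-W^{m-1})|\lesssim\tau\ell^{-j-2},\qquad0\le j\le p+1. \tag{17}
$$

**Lemma 4 (Relative entropy relation).** *There are numbers $F^m\simeq\mathbb H^m+\epsilon^{2p+2}$ such that, for $a<m\le n$,*
$$
F^m-F^{m-1}+c\,\tau\,\mathbb D^m\le C\tau\big(\ell^{-2}(F^m+F^{m-1})+\alpha^2\big). \tag{18}
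$$

*Proof.* The joint convexity of $\mathbb H$ and (3) give
$$
\mathbb H^m-\mathbb H^{m-1}\le(\rho^m-\rho^{m-1},\xi^m)+(\tilde\rho^m-\tilde\rho^{m-1},1-f^m)=(\rho^m-\rho^{m-1},\xi^m)+\tau\mathcal B(\tilde\rho^m,f^m).
$$
Let $\zeta^m=W^m-IW^m$. Test (4) with $\xi^m+\zeta^m\in V$, and subtract the equation for $\tilde\rho^m$ tested with $\zeta^m$. This yields
$$(\rho^m-\rho^{m-1},\xi^m)=-\tau\mathcal T(w^m;\xi^m)-\tau\mathcal G^m(\zeta^m)-(e^m-e^{m-1},\zeta^m).$$
Set $F^m=\mathbb H^m+(e^m,\zeta^m)+C_1\epsilon^{2p+2}$. By (2), $|\zeta^m|\lesssim\epsilon^{p+1}$, so $F^m\simeq\mathbb H^m+\epsilon^{2p+2}$ for $C_1$ large. By (8),
$$F^m-F^{m-1}+c\tau\mathbb D^m\le C\tau\alpha^2+\tau|\mathcal G^m(\zeta^m)|+|(e^{m-1},\zeta^m-\zeta^{m-1})| .$$
By (2) and (17), the last term is $\lesssim\tau\ell^{-2}\epsilon^{p+1}\sqrt{\mathbb H^{m-1}}$. Since $|\zeta^m|_K\lesssim\alpha$, the term $|\mathcal G^m(\zeta^m)|$ is at most $C\alpha$ times the right-hand side of (16). We conclude by Young's inequality, noting that $h\alpha\le L^{-2}$. ∎

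**Lemma 5 (Duality relation).** *Let $\tilde\rho$ be a reference solution on $[a,\nu]$. Let $z^m$, $a\le m\le\nu$, be smooth with $z^{m-1}=R^*z^m$, and set $\chi^m=z^m-Iz^m$. Then*
$$
(\rho^\nu-R^{\nu-a}\rho^a,z^\nu)=(e^\nu,\chi^\nu)-(e^a,\chi^a)+\sum_{m=a+1}^\nu\tau\Big(\mathcal G^m(\chi^{m-1})+\big(e^m,(1-I)\mathcal A^*z^{m-1}\big)\Big). \tag{19}
$$

*Proof.* By (3) and (4), $(e^m-e^{m-1},v)+\tau\mathcal G^m(v)=0$ for all $v\in V$. The function $z^{m-1}$ has no jumps, so the second identity in (3) gives
$$\tau\mathcal G^m(z^{m-1})=-\tau(e^m,\mathcal A^*z^{m-1})=(e^m,z^m-z^{m-1}).$$
Taking $v=z^{m-1}-\chi^{m-1}$, we get
$$(e^m,z^m)-(e^{m-1},z^{m-1})=(e^m-e^{m-1},\chi^{m-1})+\tau\mathcal G^m(\chi^{m-1}).$$
We sum by parts, using $\chi^{m-1}-\chi^m=\tau(1-I)\mathcal A^*z^{m-1}$ and the fact that $(\tilde\rho^m,z^m)$ does not depend on $m$. ∎

The left-hand side of (19) does not involve the reference solution. We may therefore choose the latter freely to estimate the right-hand side.

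### 4.3 An interpolation inequality

**Lemma 6 (Entropy, dissipation and low frequencies).** *Let $\rho=\mathrm e^w$, $w\in V$, have unit mass, and let $\tilde\rho$ satisfy the bounds of Definition 1. If $h\le r\le\ell$ and $Q=P_{r^2}$, then*
$$\mathbb H(\rho|\tilde\rho)\lesssim L^2\big(r^2\,\mathbb D+\mathsf d(Q\rho,Q\tilde\rho)^2\big).$$

*Proof.* Let $g=\sqrt f$. Since $[\rho][w]\ge4\tilde\rho[g]^2$, we have
$$\sum_K\Big(\int_K\tilde\rho|\nabla g|^2+h_K^{-1}\int_{\partial K}\tilde\rho[g]^2\Big)\lesssim\mathbb D .$$

*Step 1: the Hellinger distance.* Take the mean values of $g$ on the elements of the submesh, and average them at the vertices. This defines a piecewise affine function $\hat g\in H^1(\Omega)$ (mapped affine on curved elements). The weight $\tilde\rho$ is comparable to a constant on each vertex patch. The Poincaré inequality and the standard local estimates for this averaging [16] thus give
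$$\int_\Omega\tilde\rho\big(h^{-2}|g-\hat g|^2+|\nabla\hat g|^2\big)\lesssim\mathbb D .$$
We have $\tilde\rho(y)\le\mathrm e^{C|x-y|/r}\tilde\rho(x)$. Integrating $\nabla\hat g$ along segments and using the Gaussian upper bound, we obtain
$$
\iint k_{r^2}(x,y)\,\tilde\rho(y)\,\big(g(x)-g(y)\big)^2\lesssim r^2\,\mathbb D. \tag{20}
$$
For fixed $x$, the triangle inequality in $L^2\big(k_{r^2}(x,\cdot)\tilde\rho\big)$ gives
$$\Big(g(x)\sqrt{Q\tilde\rho(x)}-\sqrt{Q\rho(x)}\Big)^2\le\int k_{r^2}(x,\cdot)\,\tilde\rho\,\big(g(x)-g\big)^2 .$$
By Jensen's inequality, $Q\tilde\rho\ge\mathrm e^{QW}\gtrsim\tilde\rho$. Together with (20), this yields
$$
\mathsf d(\rho,\tilde\rho)^2\lesssim\int_\Omega(g-1)^2Q\tilde\rho\lesssim r^2\,\mathbb D+\mathsf d(Q\rho,Q\tilde\rho)^2. \tag{21}
$$

*Step 2: the entropy.* Let $y=|g-1|$ and $B=\delta^{-1}h_\flat^{-2}$, so that $\log B\lesssim L^2$. We have
$$g^2\log g^2-g^2+1\lesssim y^2\big(1+\log(1+y)\big)\lesssim y^2\log B+B^{-1}y^{2+4/d}.$$
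On each element $T$ of the submesh, the Gagliardo–Nirenberg inequality reads
$$\int_Ty^{2+4/d}\lesssim\Big(\int_Ty^2\Big)^{2/d}\int_T\big(|\nabla y|^2+h_T^{-2}y^2\big),$$
and $\int_Ty^2\le3/\delta$. Multiplying by the weight $\tilde\rho$ and summing, we find
$$\mathbb H(\rho|\tilde\rho)\lesssim L^2\,\mathsf d(\rho,\tilde\rho)^2+h_\flat^2\,\mathbb D .$$
We conclude with (21). ∎

### 4.4 Regularisation of discrete solutions

Let $t_*=L^{44}\bar h^2$.

**Proposition 1 (Discrete regularisation).** *Let $t=t^n\in[t_*,1]$ and $\ell=\sqrt t/L^5$. For every solution of (4), there is $a\le n/4$ such that $\tilde\rho^m=R^{m-a}\rho^a+\delta$ is a reference solution at scale $\ell$ on $[n/4,n]$, and*
$$\max_{n/4\le m\le n}\mathbb H^m\preceq(\bar h/\sqrt t)^{2p+2},\qquad\sum_{n/2\le m\le n}\tau\,\mathbb D^m\preceq(\bar h/\sqrt t)^{2p}.$$

*Proof.* Set
$$r=L^{15}\bar h,\qquad Q=P_{r^2},\qquad X_*=(Lr\alpha)^2=L^{32}\epsilon^{2p+2},\qquad n_0=\lceil n/L^2\rceil .$$
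Then $Lr\le\ell/L$, and $L^2\delta\le X_*\le1$.

A *block* is a set of at most $r^2/\tau$ consecutive indices. For $X\ge X_*$, we say that a reference solution at scale $\ell$ is *$X$-close on $[a,n]$* if $\mathbb H^m\le X$ for $a\le m\le n$, and $\sum\tau\mathbb D^m\le X$ over every block in $(a,n]$.

**Claim.** If some reference solution $\tilde\rho$ is $X$-close on $[a,n]$, then $\hat\rho^m=R^{m-a}\rho^a+\delta$ is $(X/\mathrm e+CX_*)$-close on $[a+2n_0,n]$.

*Step 1: low frequencies.* Fix $\nu\in[a,n]$. We show that
$$
\mathsf d(Q\rho^\nu,Q\hat\rho^\nu)^2\lesssim L^{-3}X+\delta. \tag{22}
$$
In this step, $e,\mathbb H,\mathbb D,Y_K$ refer to the old reference $\tilde\rho$. Let
$$\psi=\frac{Q\rho^\nu-Q\hat\rho^\nu}{Q\rho^\nu+Q\hat\rho^\nu},\qquad z^m=(R^*)^{\nu-m}Q^*\psi .$$
Since $|\psi|\le1$, the left-hand side of (22) is at most $(\rho^\nu-R^{\nu-a}\rho^a,z^\nu)+\delta$. We estimate this pairing by (19).

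By contraction, $\mathsf d(Q\rho^\nu,Q\tilde\rho^\nu)^2\le X$ and $\mathsf d(Q\tilde\rho^\nu,Q\hat\rho^\nu)^2\le\mathsf d(\tilde\rho^a,\rho^a+\delta)^2\lesssim X$. Consequently,
$$(Q\tilde\rho^\nu,\psi^2)\le2(Q\rho^\nu,\psi^2)+2X\le4\,\mathsf d(Q\rho^\nu,Q\hat\rho^\nu)^2+2X\lesssim X .$$
Set $s_m=t^\nu-t^m+r^2$ and $\Psi^m=(R^*)^{\nu-m}Q^*|\psi|+\delta\le2$. Lemma 3 gives
$$
|\nabla^jz^m|+|\nabla^j\Psi^m|\le2(L^4/\sqrt{s_m})^j\,\Psi^m,\qquad1\le j\le3. \tag{23}
$$
In particular, $\Psi^m$ is comparable on $\hat K$ to a constant $\Psi_K^m$. Jensen's inequality yields
$$\big(\tilde\rho^m,(\Psi^m)^2\big)\lesssim(Q\tilde\rho^\nu,\psi^2)+\delta^2\lesssim X .$$
Now $\rho^m\le2\tilde\rho^m+2(\sqrt{\rho^m}-\sqrt{\tilde\rho^m})^2$, and $\tilde\rho^m\simeq\tilde\rho^{m-1}$ by (17). Therefore, for $\Psi=\Psi^m$, and for $\Psi=\Psi^{m-1}$ if $m>a$,
$$
(\rho^m+\tilde\rho^m,\Psi^2)\lesssim X,\qquad(|e^m|,\Psi)\lesssim\sqrt{X\mathbb H^m}\le X. \tag{24}
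$$

We apply (2) with $j=2$ to $z^m$, and with $j=1$ to $\mathcal A^*z^m$. By (23) and (24), the two end terms in (19) are $\lesssim L^8(h/r)^2X$, and
$$\sum_m\tau\big|\big(e^m,(1-I)\mathcal A^*z^{m-1}\big)\big|\lesssim L^{12}hX\sum_m\tau s_{m-1}^{-3/2}\lesssim L^{12}\frac hrX .$$
For the remaining term, (24) and the bounds $\alpha\le\sqrt X/r$ and $h\le r\le\ell$ give
$$\sum_K\Psi_K^{m-1}Y_K\lesssim\sqrt{X\mathbb D^m}+h\mathbb D^m+\alpha\sqrt X+X/\ell\lesssim r^{-1}\big(X+r^2\mathbb D^m\big).$$
Hence, by (9),
$$\sum_m\tau|\mathcal G^m(\chi^{m-1})|\lesssim L^8\frac hr\sum_m\frac{\tau(X+r^2\mathbb D^m)}{s_{m-1}}\lesssim L^9\frac hrX .$$
For the last inequality, split the sum into maximal blocks, counted backwards from $\nu$. The $i$-th block contributes $\lesssim X/i$, and there are at most $C\mathrm e^{2L}$ blocks. Since $h/r\le L^{-15}$, this proves (22).

*Step 2: high frequencies.* By Lemma 3, $\hat\rho$ is a reference solution at scale $\ell$ on $[a+n_0,n]$. In this step, $F$ and $\mathbb D$ refer to $\hat\rho$. Lemma 6 and (22) give
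$$F^m\lesssim(Lr)^2\,\mathbb D^m+X/L+X_* .$$
Insert this into (18), and set $\kappa=\tau/(Lr)^2\le1$. Since $\tau\ell^{-2}\le\kappa/L^2$, the terms in $\ell^{-2}$ can be absorbed, and
$$F^m\le(1-c\kappa)F^{m-1}+C\kappa\,(X/L+X_*).$$
By (5) and $\hat\rho\ge\delta$, we have $F^{a+n_0}\lesssim1+\mathbb E^0+|\log\delta|\lesssim L^2$. Moreover, $n_0\kappa\ge L^2$. For $m\ge a+2n_0$, it follows that
$$F^m\lesssim L^2\mathrm e^{-cL^2}+X/L+X_*\lesssim X/L+X_* .$$
Summing (18) over a block gives the same bound for $\sum\tau\mathbb D^m$. The Claim follows for large $L$.

*Step 3: iteration.* By (5), the constant $1$ is $CL$-close on $[0,n]$. We apply the Claim $i=\lceil(2p+3)L\rceil$ times, which is possible since $2in_0\le n/4$. Because $\mathrm e^{-i}L\le\bar h^{2p+2}\le X_*$, the last reference solution is $CX_*$-close on $[n/4,n]$. This gives the first estimate. The second follows by summing over $O(t/r^2)$ blocks. ∎

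### 4.5 Proof of Theorem 2

First let $t=t^n\le1$, and set $\varepsilon=\bar h/\sqrt t$. Note that $\varepsilon^{p+1}\le(h/\sqrt t)^{p+1}+\tau/t$.

*Step 1: the initial layer.* Suppose $t<t_*$, so that $\varepsilon\ge L^{-22}$. The left-hand side of (6) is at most $2$. That of (7) is $\lesssim\sqrt L$, by (G), (5) and $\|\nabla\rho^m\|_1^2\le\mathbb D_0(w^m)$. Both estimates thus hold for $\beta$ large, and we now assume $t\ge t_*$.

*Step 2: accumulation of the weak error.* Let $a$ be given by Proposition 1, and $i=\lceil n/8\rceil$. We claim that
$$
\|R^i(\rho^a-R^a\rho^0)\|_1\preceq\varepsilon^{p+1}. \tag{25}
$$
Let $|\psi|\le1$ and $z^m=(R^*)^{a+i-m}\psi$ for $0\le m\le a$. By Lemma 3, $|\nabla^jz^m|\preceq t^{-j/2}$ for $1\le j\le p+3$.

Define $b_0=a$ and $b_{l+1}=\lceil b_l/2\rceil$ as long as $t^{b_l}\ge t_*$. This splits $[0,a]$ into $O(L)$ dyadic ranges, and one initial range of duration less than $t_*$. The pairing $(\rho^a-R^a\rho^0,z^a)$ is the sum of the left-hand sides of (19) over these ranges. On a dyadic range, we use the reference solution of Proposition 1 with $n=b_l$. On the initial range, we use the constant $1$.

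By (2) with $j=p+1$, (9) and $\|e^m\|_1\le3$, each range contributes
$$\preceq\varepsilon^{p+1}+\frac{\varepsilon^p}{\sqrt t}\sum_m\tau\sum_KY_K^m .$$
It remains to check that $\sum_m\tau\sum_KY_K^m\preceq\bar h$ on each range.

On the initial range, Lemma 2 applies with $\ell=\infty$ and $\alpha=0$. By (5), the sum is then $\lesssim\sqrt{t_*\mathbb E^0}+h\mathbb E^0\preceq\bar h$.

On a dyadic range ending at time $s$, Proposition 1 and $p\ge1$ give
$$\sum_m\tau\mathbb D^m\preceq\bar h^2/s\le1,\qquad\alpha+\ell^{-1}\sqrt{\mathbb H^m}\preceq\bar h/s .$$
The desired bound follows from (16). This proves (25).

*Step 3: conclusion for $t\le1$.* Let $\tilde\rho$ be the reference solution of Proposition 1. For $n/2\le m\le n$,
$$\rho^m-P_{t^m}\rho^0=(\rho^m-\tilde\rho^m)+\delta+R^{m-a}(\rho^a-R^a\rho^0)+(R^m-P_{t^m})\rho^0 .$$
In $L^1$, the first term is $\preceq\varepsilon^{p+1}$ by Proposition 1, and so is $\delta$. The third is $\preceq\varepsilon^{p+1}$ by (25), and the last is $\lesssim\tau/t$ by (15). This proves (6).

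For the gradients, (13) and Proposition 1 give
$$\sum_{n/2\le m\le n}\tau\|\nabla(\rho^m-\tilde\rho^m)\|_1^2\preceq\varepsilon^{2p}.$$
Since $m-a-i\gtrsim n$, (15) and (25) bound the gradients of the last two terms in $L^1$ by $\preceq t^{-1/2}(\varepsilon^{p+1}+\tau/t)$. This proves (7).

*Step 4: large times.* Let $t^n>1$. We may assume $\tau\le\frac14$, since (6) is otherwise trivial. Choose $0=n_1<\dots<n_{l+1}=n$ with $\frac14\le t^{n_{j+1}}-t^{n_j}\le1$. Then
$$\rho^n-P_{t^n}\rho^0=\sum_{j=1}^lP_{t^n-t^{n_{j+1}}}\,g_j,\qquad g_j=\rho^{n_{j+1}}-P_{t^{n_{j+1}}-t^{n_j}}\rho^{n_j}.$$
Each $\rho^{n_j}$ has entropy at most $\mathbb E^0$. The case already proved thus gives $\|g_j\|_1\preceq h^{p+1}+\tau$. Each $g_j$ has zero mean, and $k_{1/4}\ge c>0$. Hence $\|P_sg_j\|_1\lesssim\mathrm e^{-cs}\|g_j\|_1$, and summing over $j$ proves (6). ∎

**Remark 3 (Measure data).** Let $u^0$ be a probability measure, and let $h\le1$. Replace $\rho^0$ by its averages over sets of diameter at most $s=h^{p+1}$ and volume $\gtrsim s^d$. The new datum has entropy $\lesssim1+|\log h|$. By (G), the exact solution changes by $O(s/\sqrt t)$ in $L^1$. Thus (6) also holds for such data, Dirac masses included.

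## 5. Conclusion

We have shown that pointwise positivity and entropy dissipation are compatible with the nonsmooth-data accuracy of linear methods. This holds at any polynomial degree, on general meshes, and in the presence of vacuum.

Several questions remain open. We have not optimised the exponent $\beta$, which is large, and we do not know whether the logarithmic factor is needed. Assumption (G) excludes singularities due to corners or discontinuous coefficients. Our face unknowns have degree $p$, against $p-1$ in [19], and the corresponding estimate for that scheme is not established here. Quadrature errors, higher-order time stepping as in [11], and the coupling with a Poisson equation as in [13] are natural next steps.
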